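\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\SC}{\mathcal{SC}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Sh}{Sh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\begin{document}

\title[Shapes of pure prime degree number fields]{On the equidistribution of shapes of pure prime degree number fields: a short proof}
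\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $\ell=\frac{p-1}{2}$. A theorem of Holmes says that the shapes of the fields $\QQ(\sqrt[p]{m})$, ordered by absolute discriminant, are equidistributed in a regularized sense on two $\ell$-dimensional sets, one wild and one tame. We give a short proof, in which the only lattice point count takes place in a plane sector. One induction passes from the sector to every degree and also supplies the uniform bound needed for the sieve. The proof describes the tame set explicitly and corrects the leading constants.
\end{abstract}

\maketitle

\section{Introduction}

The ring of integers of a number field $K$ of degree $n$ is a Euclidean lattice. Projecting it away from $1$ leaves a lattice of rank $n-1$, whose similarity class is the shape $\sh(K)$.

\subsection{Motivation}
The shapes of $S_n$-fields are equidistributed in the space of all shapes for $n=3$, by Terr \cite{Terr}, and for $n=4,5$, by Bhargava and Piper H \cite{BH}. The shapes of pure fields are confined to much smaller sets. Harron \cite{Harron} found their distribution in degree $3$, and Holmes \cite{Holmes} did so in every odd prime degree. Our aim is to simplify the proof of Holmes's main theorem, \cite[Theorem C]{Holmes}.

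\subsection{Our results}
Fix an odd prime $p$ and put $\ell=\frac{p-1}{2}$. A \emph{pure field} is a field $\QQ(\sqrt[p]{m})$ of degree $p$ with $m\in\ZZ$, taken up to isomorphism. It has Type I if $p$ is wildly ramified in it, and Type II otherwise.

For $t\in\RR^\ell$ set $t_{p-j}=-t_j$ $(1\le j\le\ell)$. For $c\in\FF_p^{p-1}$ let $s(t,c)$ be the shape of the lattice
\[
 \ZZ^{p-1}+\ZZ\,\frac{c}{p}\qquad\text{with the quadratic form}\qquad \sum_{j=1}^{p-1}e^{t_j}x_j^2 .
\]
Write $\langle k\rangle$ for the least nonnegative residue of $k$ modulo $p$, and for $a=(a_1,\dots,a_{p-1})$ put
\[
 m_j(a)=\prod_{i=1}^{p-1}a_i^{\langle ij\rangle}.
\]
Let $G_I=\{0\}$, and let $G_{II}$ be the image of the endomorphism $a\mapsto(m_j(a)^{-1})_{1\le j\le p-1}$ of $(\FF_p^\times)^{p-1}$. For $?\in\{I,II\}$ define a set of shapes and a measure on it by
\[
 \mathscr S_?=s(\RR^\ell\times G_?),\qquad
 \mu_?(W)=\frac{1}{2^\ell\,\ell!\,\#G_?}\sum_{c\in G_?}\Vol\{t\in\RR^\ell:s(t,c)\in W\}.
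\]
Thus $\mathscr S_I$ comes from one orbit of an $\ell$-dimensional torus, $\mathscr S_{II}$ comes from finitely many, and $\mu_?$ comes from Haar measure on the torus. On the way to the main theorem we recover two more results of Holmes, the first with the tame set made explicit.

\begin{customthm}{A}[Space of shapes]\label{thmA}
If $K$ is a pure field of Type $?$, then $\sh(K)\in\mathscr S_?$.
\end{customthm}

\begin{customthm}{B}[Invariance of shape]\label{thmB}
Pure fields with the same shape are isomorphic.
\end{customthm}

The proof of Theorem \ref{thmA} gives an explicit $t$ with $\sh(K)=s(t,c)$. The numbers $e^{|t_1|},\dots,e^{|t_\ell|}$, in increasing order, are Holmes's \emph{shape parameters}. They form a point $\Sh(K)$ of
\[
 \mathcal P=\{x\in\RR^\ell:1\le x_1\le\dots\le x_\ell\},\qquad\text{which carries the measure}\quad d\mu=\prod_{i=1}^\ell\frac{dx_i}{x_i}.
\]
By a \emph{Jordan set} we mean a bounded subset of Euclidean space whose boundary has volume zero. Let $h_p^-$ be the relative class number of $\QQ(\zeta_p)$.

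\begin{customthm}{C}[Regularized equidistribution]\label{thmC}
For a prime $q$ put $\delta_q=(1-\frac1q)^{p-1}(1+\frac{p-1}{q})$, and let
\[
 C_I=\frac{(2p-2)\,p^{-1/(p-1)}}{(2p-1)\,2^\ell(p-1)^{\ell-1}h_p^-}\prod_q\delta_q,\qquad
 C_{II}=\frac{p^{1/(p-1)}}{(2p-1)\,2^\ell(p-1)^{\ell-1}h_p^-}\prod_q\delta_q .
\]
Let $\mathcal K_?(X)$ be the set of pure fields of Type $?$ with $|\Delta(K)|\le X$.
\begin{enumerate}
\item[(i)] For every Jordan set $W\subseteq\mathcal P$,
\[
 \lim_{X\to\infty}\frac{\#\{K\in\mathcal K_?(X):\Sh(K)\in W\}}{X^{1/(p-1)}(\log X)^{\ell-1}}=C_?\,\mu(W).
\]
\item[(ii)] For every relatively compact Borel set $W\subseteq\mathscr S_?$ whose boundary in $\mathscr S_?$ is $\mu_?$-null,
\[
 \lim_{X\to\infty}\frac{\#\{K\in\mathcal K_?(X):\sh(K)\in W\}}{X^{1/(p-1)}(\log X)^{\ell-1}}=C_?\,\mu_?(W).
\]
\end{enumerate}
\end{customthm}

The constants are positive, since $\delta_q=1+O(q^{-2})$. Holmes defines both of his measures through the shape parameters, so part (i) is his theorem. For Type I the two parts say the same thing. For Type II, part (ii) also takes account of the orbit on which the shape lies.

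\begin{remark}
Our constants differ from those printed in Theorem C of the arXiv version of \cite{Holmes}, the version to which all our comparisons refer. A correction is necessary: for $p=3$ the wild and tame constants printed there are in the ratio $1:4$, while Harron's are in the ratio $4:3$. Ours agree with Harron's (Example \ref{cubic}).
\end{remark}

\subsection{Distribution of shapes}
Pure fields are indexed by tuples $(a_1,\dots,a_{p-1})$ with squarefree product. Holmes's proof, the only one for general $p$ that we know of, counts these tuples in a region of $\RR^{p-1}$. He finds the volume of the region by a nonlinear change of variables, bounds all its coordinate projections by a second one, and evaluates both Jacobians. He then applies the principle of Lipschitz \cite{Davenport} and sieves.

We choose the test sets so that this region never has to be studied. The vector $t$ is an invertible linear function of the numbers $u_i=\log(a_i/a_{p-i})$, so it suffices to test on boxes in $u$. Such a box confines each pair $(a_i,a_{p-i})$ to its own plane sector, and the pairs interact only through the bound on their product. We can therefore add them one at a time, each new pair contributing a logarithm. The same induction gives an upper bound that does not depend on the position of the box. Dividing some $a_i$ by a prime only translates the box, so this bound controls the tail of the sieve. The whole count is Lemma \ref{pairs} and Proposition \ref{sieve}.

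Beyond basic algebraic number theory, the only result we quote is the classical formula for $h_p^-$.

\begin{remark}
The following ingredients come from earlier work.
\begin{itemize}
\item The parametrization, the shape parameters and their expression in the ratios $a_i/a_{p-i}$ are from \cite{Holmes}. So is the link with Maillet's determinant, which was evaluated by Carlitz and Olson \cite{CO}. The case of a single pair is the counting problem solved by Harron \cite{Harron}.
\item The ring of integers of a pure field is classical; see Westlund \cite{Westlund}. We include a short local derivation.
\item For pure fields of general degree, under a local hypothesis, Nguyen-Dang \cite{ND} shows that the shapes lie on finitely many orbits of the full diagonal group, and separates the ratio variables from the product variables. In odd degree he recovers the field from ratios of Gram entries, as we do for Theorem \ref{thmB}.
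\item The asymptotic half of our induction is the familiar argument for counting points of bounded height on a product of varieties, as in Franke, Manin and Tschinkel \cite{FMT}. Truncating a sieve and bounding its tail is also standard; see \cite{DH}.
\end{itemize}
\end{remark}

\tableofcontents

\section{The shape of a number field}

The \emph{shape} of a lattice with a positive definite quadratic form is its class up to isometry and scaling. Shapes of rank $r$ form a topological space, the quotient of the positive definite Gram matrices by $\mathrm{GL}_r(\ZZ)$ and by positive scalars.

For a number field $K$, the formula $(x,y)=\sum_{\sigma:K\to\CC}\sigma(x)\overline{\sigma(y)}$ defines an inner product on $K\otimes\RR$. The Gram determinant of a $\QQ$-basis of $K$ is the absolute value of its discriminant. We define $\sh(K)$ as the shape of the orthogonal projection of $\OK$ to $1^\perp$.

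\section{Shapes of pure fields}

For $a\in\ZZ_{>0}^{p-1}$ write $|a|=a_1\cdots a_{p-1}$. Let $\SC$ be the set of \emph{strongly carefree} tuples, those with $|a|$ squarefree. Sorting primes by their exponents shows that $a\mapsto m_1(a)=\prod a_i^i$ is a bijection from $\SC$ to the positive $p$-th power free integers. Hence every pure field is isomorphic to
\[
 K_a=\QQ\bigl(m_1(a)^{1/p}\bigr)\subset\RR
\]
for some $a\in\SC$ other than $(1,\dots,1)$.

\subsection{The ring of integers}
Fix such an $a$. Write $K=K_a$, $m_j=m_j(a)$, $m=m_1$, and $\gamma_j=m_j^{1/p}>0$ for $0\le j\le p-1$, so that $\gamma_0=1$. With $b_j=\prod_i a_i^{\lfloor ij/p\rfloor}$ we have
\[
 \gamma_1^j=b_j\gamma_j,\qquad \gamma_j\gamma_{p-j}=|a|\qquad(1\le j\le p-1).
\]
The embeddings of $K$ are $\sigma_k:\gamma_j\mapsto\zeta_p^{jk}\gamma_j$, for $k$ modulo $p$. So the $\gamma_j$ form an orthogonal basis with $(\gamma_j,\gamma_j)=p\gamma_j^2$, and the lattice $R=\bigoplus_j\ZZ\gamma_j\subseteq\OK$ has absolute discriminant $p^p|a|^{p-1}$.

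\begin{lemma}\label{integers}
If $m^{p-1}\not\equiv1\pmod{p^2}$, then $K$ has Type I, $\OK=R$, and $|\Delta(K)|=p^p|a|^{p-1}$. Otherwise $K$ has Type II, $|\Delta(K)|=p^{p-2}|a|^{p-1}$, and
\[
 \OK=R+\ZZ\cdot\frac1p\sum_{j=0}^{p-1}c_j\gamma_j,\qquad\text{where }c_jm_j\equiv1\pmod p .
\]
\end{lemma}

\begin{proof}
Only primes dividing $p|a|$ can divide $[\OK:R]$. Suppose that a prime $q$ divides $a_i$, and extend the $q$-adic valuation to a valuation $v$ of $K$. The values $v(\gamma_j)=\langle ij\rangle/p$ are distinct and lie in $[0,1)$. For rational $x_j$ it follows that $v(\sum x_j\gamma_j)=\min_j v(x_j\gamma_j)$, which is nonnegative only if every $v(x_j)$ is. So $q\nmid[\OK:R]$, and $q$ is totally ramified.

It remains to examine the prime $p$ when it does not divide $|a|$. The $b_j$ are then $p$-adic units, so $R\otimes\ZZ_p=\ZZ_p[x]/(x^p-m)$ with $x=\gamma_1$. If $m^{p-1}\not\equiv1\pmod{p^2}$, then $(x+m)^p-m$ is Eisenstein. The ring is then maximal, and $p$ is totally ramified.

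Otherwise $m^{p-1}\in1+p^2\ZZ_p=(1+p\ZZ_p)^p$, so $m=w^p$ with $w\in\ZZ_p^\times$. Putting $y=x/w$ gives
\[
 R\otimes\ZZ_p=\ZZ_p[y]/(y^p-1)\ \subseteq\ \ZZ_p\times\ZZ_p[\zeta_p]=\OK\otimes\ZZ_p .
\]
In particular $p$ is tamely ramified. The smaller ring surjects onto $\ZZ_p[\zeta_p]$, so the quotient of the two additive groups is generated by $(1,0)=\frac1p\sum_{j=0}^{p-1}y^j$ and has order $p$. Finally, $y^j=(b_j/w^j)\gamma_j$, and $b_j/w^j\equiv(b_j/w^j)^p=1/m_j\pmod p$.
\end{proof}

\subsection{The shape of $K$}
For $1\le j\le p-1$ put $t_j(a)=\log(\gamma_j^2/|a|)$, and note that $t_{p-j}(a)=-t_j(a)$. Define $c(a)\in G_?$ to be $0$ in Type I and $(m_j^{-1}\bmod p)_{1\le j\le p-1}$ in Type II.

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Projection to $1^\perp$ deletes the coordinate of $\gamma_0$. After dividing the quadratic form by $p|a|$, Lemma \ref{integers} gives
\begin{equation}\label{shape}
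 \sh(K_a)=s(t(a),c(a)),
\end{equation}
which proves Theorem \ref{thmA}. The subfield of $\RR$ generated by the ratios of squared lengths of nonzero lattice vectors depends only on the shape. Here it lies in $K_a$ and contains the irrational number $\gamma_2^2/\gamma_1^2=\gamma_1^2/b_2^2$. So it equals $K_a$, which proves Theorem \ref{thmB}.
\end{proof}

\section{Parametrizations}

\subsection{Fields}
We first find how often each field occurs.

\begin{lemma}\label{fields}
Every pure field is isomorphic to $K_a$ for exactly $p-1$ tuples $a\in\SC$.
\end{lemma}

\begin{proof}
Suppose that $\beta\in K_a$ and $\beta^p\in\QQ$. Then $\sigma_1(\beta)=\zeta_p^j\beta$ for some $j$. The $\gamma_i$ remain linearly independent over $\QQ(\zeta_p)$, whose degree is prime to $p$, so $\beta\in\QQ\gamma_j$. Thus the $p$-th power free integers greater than $1$ having a $p$-th root in $K_a$ are exactly the distinct numbers $m_1,\dots,m_{p-1}$.
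\end{proof}

The proof shows that the set $\{\gamma_j\}$ depends only on the field. So does $|a|$, and hence $\Sh(K)$ is well defined.

\subsection{Shapes}
Put $u(a)=\bigl(\log(a_i/a_{p-i})\bigr)_{1\le i\le\ell}$. The function $f(k)=2\langle k\rangle/p-1$ on $\FF_p^\times$ is odd, and $t_j(a)=\sum_{i=1}^{p-1}f(ij)\log a_i$. Therefore
\begin{equation}\label{linear}
 t(a)=M\,u(a),\qquad M=\bigl(f(ij)\bigr)_{1\le i,j\le\ell}.
\end{equation}

\begin{lemma}\label{determinant}
We have $|\det M|=2^{\ell-1}h_p^-/p$. In particular, $M$ is invertible.
\end{lemma}

\begin{proof}
The $\ell$ odd characters $\chi$ of $\FF_p^\times$ are a basis for the odd functions, so their restrictions to $\{1,\dots,\ell\}$ are a basis of $\CC^\ell$. With $B_{1,\chi}=\frac1p\sum_{k=1}^{p-1}k\chi(k)$ we have
\[
 \sum_{i=1}^{\ell}f(ij)\chi(i)=\frac12\sum_{i=1}^{p-1}f(ij)\chi(i)=B_{1,\chi}\,\overline{\chi}(j).
\]
So $M$ permutes this basis up to scalars, and $|\det M|=\prod_{\chi\text{ odd}}|B_{1,\chi}|$. Now use the class number formula $h_p^-=2p\prod_{\chi\text{ odd}}(-\frac12B_{1,\chi})$ \cite[Theorem 4.17]{Washington}.
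\end{proof}

\section{Measures on the spaces of shapes}

Both parts of Theorem \ref{thmC} can be phrased as conditions on $t(a)$. Fix a type and a set $W$ as in either part. Write $\omega$ for $\mu(W)$ in part (i) and for $\mu_?(W)$ in part (ii).

\begin{lemma}\label{testsets}
There are Jordan sets $T_c\subset\RR^\ell$, for $c\in G_?$, of average volume $2^\ell\ell!\,\omega$, such that a field $K_a$ of Type $?$ satisfies the condition defined by $W$ if and only if $t(a)\in T_{c(a)}$.
\end{lemma}

\begin{proof}
In part (i), let every $T_c$ be the union of the images of $\log W$ under the $2^\ell\ell!$ signed permutations of the coordinates. These images overlap only in finitely many hyperplanes.

In part (ii), let $T_c=\{t:s(t,c)\in W\}$. By \eqref{shape} and the definition of $\mu_?$, we need only check that $T_c$ is a Jordan set. By continuity its boundary maps into the boundary of $W$, and so has volume zero. The lattice defining $s(t,c)$ has covolume independent of $t$ and contains a vector of squared length $\exp(-\max_j|t_j|)$. At fixed covolume, the length of a shortest nonzero vector is a positive continuous function of the shape, so it is bounded away from $0$ on $W$. Hence $T_c$ is bounded.
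\end{proof}

\section{Equidistribution of shapes}

\subsection{Counting pairs}
For a list $z=((x_1,y_1),\dots,(x_k,y_k))$ of $k\ge1$ pairs of positive integers, put $|z|=\prod x_iy_i$ and $u(z)=(\log(x_i/y_i))_i$. This agrees with our earlier notation when a tuple $a$ is read as the list of $\ell$ pairs $(a_i,a_{p-i})$.

\begin{lemma}\label{pairs}
Let $U\subset\RR^k$ be a product of bounded intervals of lengths $L_1,\dots,L_k$, and fix a residue class in $(\ZZ/Q\ZZ)^{2k}$, where $Q\ge1$. Let $A_k(N)$ count the $z$ in this class with $|z|\le N$ and $u(z)\in U$. Then
\begin{align}
 A_k(N)&\le e^{(L_1+\dots+L_k)/2}\,N(1+\log N)^{k-1}&&(N\ge1),\label{upper}\\
 A_k(N)&=\Bigl(\frac{\Vol U}{Q^{2k}}+o(1)\Bigr)\frac{N(\log N)^{k-1}}{2^k\,(k-1)!}&&(N\to\infty).\label{asymptotic}
\end{align}
\end{lemma}

\begin{proof}
Let $k=1$, and let $U$ have endpoints $v$ and $v+L_1$. The pairs being counted satisfy $x^2\le Ne^{v+L_1}$ and $y^2\le Ne^{-v}$, which gives \eqref{upper}. They are the points of a translate of $Q\ZZ^2$ in the dilate by $\sqrt N$ of the fixed sector
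\[
 \{(x,y)\in\RR_{>0}^2:xy\le1,\ \log(x/y)\in U\}.
\]
This is a Jordan set, of area $L_1/2$ because $dx\,dy=\frac12\,d(xy)\,d\log(x/y)$. So \eqref{asymptotic} is the convergence of Riemann sums to the area.

To pass from $k$ to $k+1$, let $A$ be the counting function of the last pair, and let $z$ run over the lists of the first $k$ pairs counted by $A_k(N)$. Then
\begin{equation}\label{step}
 A_{k+1}(N)=\sum_zA\Bigl(\frac N{|z|}\Bigr).
\end{equation}
Partial summation gives
\[
 H(N):=\sum_z\frac1{|z|}=\frac{A_k(N)}{N}+\int_1^N\frac{A_k(r)}{r^2}\,dr .
\]
By the inductive hypothesis, therefore,
\[
 H(N)\le e^{(L_1+\dots+L_k)/2}(1+\log N)^k,\qquad
 H(N)=\Bigl(\frac{L_1\cdots L_k}{Q^{2k}}+o(1)\Bigr)\frac{(\log N)^k}{2^k\,k!}.
\]
Inserting $A(r)\le e^{L_{k+1}/2}r$ in \eqref{step} proves \eqref{upper}. Next put $\rho=L_{k+1}/(2Q^2)$. By the case of one pair, for each $\epsilon>0$ there is a $D$ with $|A(r)-\rho r|\le\epsilon r+D$ for all $r\ge1$. So \eqref{step} gives
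\[
 |A_{k+1}(N)-\rho NH(N)|\le\epsilon NH(N)+DA_k(N).
\]
Since $A_k(N)=o(N(\log N)^k)$ and $\epsilon$ is arbitrary, \eqref{asymptotic} follows.
\end{proof}

\subsection{The sieve}
The number $|a|$ is not divisible by $q^2$ exactly when $q$ divides no coordinate, or divides just one coordinate and does so once. This is a condition modulo $q^2$, of density
\[
 \Bigl(1-\frac1q\Bigr)^{p-1}+(p-1)\Bigl(\frac1q-\frac1{q^2}\Bigr)\Bigl(1-\frac1q\Bigr)^{p-2}=\delta_q .
\]
Put $F(N)=N(\log N)^{\ell-1}/\bigl(2^\ell(\ell-1)!\bigr)$.

\begin{proposition}\label{sieve}
Let $U\subset\RR^\ell$ be a Jordan set. Let $E\subseteq\ZZ_{>0}^{p-1}$ be a union of residue classes modulo $p^2$, of density $\delta(E)$, on which $p^2$ does not divide $|a|$. Then
\[
 \lim_{N\to\infty}\frac{\#\{a\in\SC\cap E:|a|\le N,\ u(a)\in U\}}{F(N)}=\Vol(U)\,\delta(E)\prod_{q\ne p}\delta_q .
\]
\end{proposition}

\begin{proof}
A Jordan set lies between two finite disjoint unions of boxes whose volumes are arbitrarily close, so we may assume that $U$ is a box. Fix $Y>p$, and at first replace the condition $a\in\SC$ by the condition that $q^2$ does not divide $|a|$ for any prime $q\le Y$. By the Chinese remainder theorem and \eqref{asymptotic}, summed over residue classes, the limit is then
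\[
 \Vol(U)\,\delta(E)\prod_{q\le Y,\ q\ne p}\delta_q .
\]

If a tuple just counted is not in $\SC$, then $q^2$ divides $|a|$ for a prime $q$ with $Y<q\le\sqrt N$. Write $a$ as a coordinatewise product $da'$ of tuples of positive integers with $|d|=q^2$. For each $q$ there are fewer than $p^2$ choices of $d$, and
\[
 |a'|\le N/q^2,\qquad u(a')\in U-u(d).
\]
The box $U-u(d)$ has the same side lengths as $U$. By \eqref{upper} with $Q=1$, the number of such $a$ is therefore, for $N\ge2$,
\[
 \ll_{p,U}\ \sum_{q>Y}\frac{N}{q^2}(1+\log N)^{\ell-1}\ \ll_p\ \frac{F(N)}{Y}.
\]
Let $N\to\infty$, and then $Y\to\infty$.
\end{proof}

\subsection{Application to pure fields}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{integers}, the type of $K_a$ and the vector $c(a)$ are determined by $a$ modulo $p^2$. They split the residue classes on which $p^2$ does not divide $|a|$ into sets $E_{?,c}$, for $c\in G_?$.

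Fix a class of $a$ in $(\FF_p^\times)^{p-1}$, and lifts of $a_2,\dots,a_{p-1}$ modulo $p^2$. As $a_1$ runs over its $p$ lifts, so does $m=\prod a_i^i$, and exactly one lift satisfies $m^{p-1}\equiv1\pmod{p^2}$. So Type II has density $\frac1p(1-\frac1p)^{p-1}=\delta_p/(2p-1)$. This is shared equally among the $c\in G_{II}$, because the nonempty fibres of a homomorphism have equal size. The rest of $\delta_p$ belongs to Type I. Hence
\[
 \delta(E_{?,c})=\frac{\kappa_?\,\delta_p}{\#G_?},\qquad \kappa_I=\frac{2p-2}{2p-1},\quad\kappa_{II}=\frac1{2p-1}.
\]

Let $\mathcal N$ be the number of fields to be counted, in either part of the theorem. By Lemma \ref{integers}, the discriminant condition is $|a|\le N$, where
\[
 N=(X/p^p)^{1/(p-1)}\ \text{ in Type I},\qquad N=(X/p^{p-2})^{1/(p-1)}\ \text{ in Type II}.
\]
By Lemma \ref{testsets} and \eqref{linear}, the shape condition on $E_{?,c}$ is that $u(a)$ lie in the Jordan set $M^{-1}T_c$. Apply Proposition \ref{sieve} and sum over $c$. Each field occurs $p-1=2\ell$ times by Lemma \ref{fields}, and the single tuple $(1,\dots,1)$ is negligible. Thus
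\[
 \mathcal N=\Bigl(\frac{\kappa_?}{2\ell}\cdot\frac{2^\ell\ell!\,\omega}{|\det M|}\prod_q\delta_q+o(1)\Bigr)F(N)
 =\Bigl(\frac{\kappa_?\,p\,\omega}{2^\ell h_p^-}\prod_q\delta_q+o(1)\Bigr)N(\log N)^{\ell-1},
\]
by Lemma \ref{determinant}. Substituting the value of $N$ and using $\log N\sim(\log X)/(p-1)$ gives
\[
 \mathcal N=(C_?\,\omega+o(1))\,X^{1/(p-1)}(\log X)^{\ell-1}.\qedhere
\]
\end{proof}

\subsection{Examples}
We close with the two smallest degrees, in both of which $h_p^-=1$.

\begin{example}\label{cubic}
Let $p=3$ and $y=e^{|t|}$. In the upper half plane, $s(t,0)$ is the point $iy$, and $s(t,c)$ is the point $(1+iy)/3$ for every $c\in G_{II}$. The measure is $dy/y$ on $y\ge1$, and
\[
 C_I=\frac{2\sqrt3}{15}\prod_q\Bigl(1-\frac3{q^2}+\frac2{q^3}\Bigr),\qquad
 C_{II}=\frac{\sqrt3}{10}\prod_q\Bigl(1-\frac3{q^2}+\frac2{q^3}\Bigr).
\]
These are the constants of \cite[Theorem C]{Harron}.
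\end{example}

\begin{example}
For $p=5$ the normalizing factor is $X^{1/4}\log X$, and
\[
 C_I=\frac1{18\sqrt[4]5}\prod_q\Bigl(1-\frac1q\Bigr)^4\Bigl(1+\frac4q\Bigr),\qquad
 C_{II}=\frac{\sqrt[4]5}{144}\prod_q\Bigl(1-\frac1q\Bigr)^4\Bigl(1+\frac4q\Bigr).
\]
\end{example}

\begin{remark}
Theorem D of \cite{Holmes} identifies the pure fields with the degree $p$ fields having Galois group $C_p\rtimes C_{p-1}$ and resolvent $\QQ(\zeta_p)$. It plays no part in the proof of Theorem \ref{thmC}. We do not restate our result in those terms, because for $p=5$ the second family is larger. Indeed, let $\beta$ be the real fifth root of the fundamental unit $(1+\sqrt5)/2$. The Galois group of $\QQ(\zeta_5,\beta)$ has order $20$ and is generated by
\[
 \sigma:(\zeta_5,\beta)\mapsto(\zeta_5,\zeta_5\beta),\qquad \tau:(\zeta_5,\beta)\mapsto(\zeta_5^2,-1/\beta),
\]
with $\tau\sigma\tau^{-1}=\sigma^3$. The quintic field fixed by $\tau$ thus has group $C_5\rtimes C_4$ and resolvent $\QQ(\zeta_5)$. If it were pure, the action on a generating radical would give $\tau\sigma\tau^{-1}=\sigma^2$.
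\end{remark}

\end{document}
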